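\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{TT}{Theorem}[section]
\newtheorem{LL}[TT]{Lemma}
\newtheorem{CC}[TT]{Corollary}
\newtheorem{PP}[TT]{Proposition}
\newtheorem{DD}[TT]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\DeclareMathOperator{\Int}{int}

\title{Stable fibrations and the parametrised Whitehead torsion\\
of nearby Lagrangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Courte and Porcelli showed that the parametrised Whitehead torsion of a compact
family of closed exact Lagrangians in $T^*M$ factors through the stable
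$h$-cobordism space of a point. We give a short proof. We show that a linear
disc bundle over the Lagrangians fibres smoothly over $M$, and that a
thickening of the total space is a product with $M$. Both steps reduce to
writing down a vector field.

The symplectic input is the same as theirs, namely twisted generating
functions. Beyond Morse theory, the only topological input is that
high-dimensional $h$-cobordisms are invertible.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main results}

Throughout, $M$ is a closed connected manifold and $\cL(M)$ is the space of
\emph{nearby Lagrangians}, meaning closed connected exact Lagrangian
submanifolds of $T^*M$. For $L\in\cL(M)$ the projection $g:L\to M$ is a
homotopy equivalence \cite{Ab,Kr}, and its Whitehead torsion vanishes
\cite{AK}. For families, the role of Whitehead torsion is played by a map
$w:\cL(M)\to\cH(M)$ to the stable $h$-cobordism space \cite{WW}, which we
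recall in Section~\ref{sec:torsion}.

The strong form of the nearby Lagrangian conjecture, that $\cL(M)$ is
contractible, would make $w$ nullhomotopic. A counterexample to the conjecture
has recently been announced \cite{OAI}, but the following constraint holds for
every $M$. Our purpose is to give a short proof of it. Write
$p:\cH(\pt)\to\cH(M)$ for the map $V\mapsto M\times V$.

\begin{TT}[Courte--Porcelli {\cite[Theorem 1.2]{CP}}]\label{thm:main}
Given a finite CW complex $B$ and a map $\varphi:B\to\cL(M)$, one can find
$\delta:B\to\cH(\pt)$ with $w\circ\varphi\simeq p\circ\delta$.
\end{TT}

Since $\cH(\pt)$ is simply connected, by the theorems of Smale and Cerf, we
recover:

\begin{CC}[\cite{AK,CP}]
Both $\pi_0w$ and $\pi_1w$ vanish.
\end{CC}

The same method also gives the companion result of \cite{CP} about $p$. We
prove it in Appendix~\ref{app}; it plays no part in the proof of
Theorem~\ref{thm:main}. Let $i:\cH(\pt)\to\cH(M)$ be induced by a point of $M$.

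\begin{TT}[{\cite[Theorem 1.5]{CP}}]\label{thm:euler}
If $B$ is a finite CW complex and $\delta:B\to\cH(\pt)$ is any map, then
$p\circ\delta\simeq\chi(M)\cdot(i\circ\delta)$. Hence $w\circ\varphi$ is
divisible by $\chi(M)$, and is nullhomotopic if $\chi(M)=0$.
\end{TT}

\subsection{Outline and earlier work}

The only previous proof of Theorem~\ref{thm:main} that we know of is the one in
\cite{CP}, and we start from the same point. The twisted generating functions
of \cite{ACGK,AACK} yield a function which is Morse--Bott along $L$, of even
index $k$. It exhibits a disc bundle $Z\to M$ as the result of attaching one
Morse--Bott handle to a subbundle $P\subset\del Z$, along $S^{k-1}\times L$.

Courte and Porcelli cut $P$ into $h$-cobordisms. They move one of these onto a
disc, using Igusa's stability theorem and a connectivity estimate for
$\cH(-)$. They remove the other using a product formula, which rests on the
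group structure of $h$-cobordisms and a double induction.

We instead enlarge $P$ to $S^{k-1}\times M\times D^l$. The enlarged manifold
still fibres over $M$, and it turns out to be diffeomorphic to the handle alone
(Theorem~\ref{thm:fibre}). Then $\delta$ is read off from a single fibre. Both
steps use one observation, that a time-dependent flow can empty an
$h$-cobordism (Lemma~\ref{lem:sweep}). The stability theorem, the connectivity
estimate, the product formula and the group structure are not needed.

Several ideas are borrowed. The use of the difference function and of the
parity of $k$ comes from \cite{CP}, and Proposition~\ref{prop:onefibre} is a
variant of an argument in \cite[\S2.5]{CP}. That the difference function can be
untwisted is due to \cite{ACGK}; we do it by an explicit formula. Covering an
invertible cobordism by two collars goes back to Stallings \cite{St}. That
multiplying by a circle kills torsion is classical \cite{Ma,KS}; see \cite{Ha}
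for a product formula for pseudoisotopies.

\section{Families of $h$-cobordisms}

We work in the smooth category, round corners without comment, and write
$I=[0,1]$. Fix a closed connected manifold $B$. A \emph{family} is a fibre
bundle over $B$ with compact fibres, and a fixed manifold stands for the
constant family. We usually omit $b\in B$ from the notation. Thus maps,
isotopies and vector fields are smooth on total spaces and preserve the fibres
over $B$, and dimensions and homotopy types refer to those fibres. A
\emph{bundle over $C$}, for a closed manifold $C$, is a fibre bundle over
$C\times B$ with compact fibres. Its total space is again a family.

\subsection{Pairs and vector fields}

\begin{DD}
A \emph{pair} $(X,A)$ is a family $X$ of manifolds with boundary, together with
a codimension zero subfamily $A\subset\Int X$. Put $W=X\setminus\Int A$.
\begin{itemize}
\item The pair is an \emph{$h$-pair} if the fibres of $W$ are $h$-cobordisms
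from $\del A$ to $\del X$ of dimension at least $6$.
\item The pair is \emph{trivial} if $W\cong\del A\times I$ as families,
relative to $\del A$. In that case the inclusion $A\to X$ is isotopic to a
diffeomorphism.
\item A vector field on $X$ is \emph{inward} if it points strictly into $X$
along $\del X$ and strictly into $A$ along $\del A$.
\end{itemize}
\end{DD}

Inward fields exist and form a convex set. The next two lemmas are standard.

\begin{LL}\label{lem:hpair}
Let $(X,A)$ be a connected pair of dimension at least $6$, with $A\to X$ a
homotopy equivalence. If $X$ and $A$ are each linear disc bundles of rank at
least $3$ over compact manifolds, then $(X,A)$ is an $h$-pair.
\end{LL}

\begin{proof}
The inclusions $\del A\to A$ and $\del X\to X$ are isomorphisms on $\pi_0$ and
$\pi_1$. By van Kampen's theorem, so are $W\to X$, $\del A\to W$ and
$\del X\to W$. With $\Z[\pi_1X]$ coefficients we have
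$H_*(W,\del A)=H_*(X,A)=0$ by excision, and then $H_*(W,\del X)=0$ by duality.
Whitehead's theorem concludes.
\end{proof}

\begin{LL}\label{lem:criterion}
A pair $(X,A)$ is trivial if and only if it has an inward field all of whose
trajectories reach $A$.
\end{LL}

\begin{proof}
A product structure on $W$ gives such a field. Conversely, given the field, no
backward trajectory stays in $W$ forever, since its limit set would be a
nonempty invariant subset of $W$. So every trajectory in $W$ runs from $\del X$
to $\del A$, meeting both transversely. Rescaling time gives a product
structure.
\end{proof}

We use the following consequence of the $s$-cobordism theorem (see \cite{St}
and \cite[\S3]{HJ}). \emph{A single $h$-cobordism $W$ of dimension at least $6$
between closed manifolds is invertible: there is a cobordism $W'$ in the
opposite direction such that $W\cup W'$ and $W'\cup W$ are both products.}

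\begin{LL}\label{lem:sweep}
Every $h$-pair $(X,A)$ has a smooth loop of inward fields $\xi_t$,
$t\in\R/\Z$, whose flow $\phi_t$, starting from $\phi_0=\Id$, satisfies
$\phi_1(X)\subset\Int A$.
\end{LL}

\begin{proof}
Call a field \emph{weakly inward} if it is nowhere strictly outward along
$\del X$ or $\del A$. The forward flow of such a field preserves $X$ and
$\Int A$. It is enough to find weakly inward fields $\xi_t$, vanishing for $t$
near $0$ and $1$, with $\phi_1(X)\subset\Int A$. Indeed this last condition is
open, so we may then add a small multiple of an inward field.

Suppose first that $B$ is a point. Attaching the collar $W'\cup W$ to $X$ does
not change the pair, so we may write
\[
X=A\cup W_1\cup W'\cup W_2,
\]
where $W_1$ and $W_2$ are copies of $W$. First flow down the product
$W'\cup W_2$, by a field vanishing on $A$, until $X$ lies in
$A\cup W_1\cup W'$. Then flow down the product $W_1\cup W'$, by a field
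vanishing near $\del X$, until $A\cup W_1\cup W'$ lies in $\Int A$. Both fields
are weakly inward.

In general, choose functions $\beta_1,\dots,\beta_r:B\to[0,1]$ such that the
sets $\beta_a^{-1}(1)$ cover $B$ and the pair is a constant family near the
support of each $\beta_a$. There, take the fields just constructed and multiply
them by $\beta_a$. Run the resulting $r$ flows one after another. Each fibre of
$X$ is carried into $\Int A$ by at least one of them, and the later ones keep
it there.
\end{proof}

\subsection{The parametrised Whitehead torsion}\label{sec:torsion}

An \emph{$h$-cobordism on} a compact manifold $Y$ is a compact manifold $V$
with a codimension zero embedding $Y\subset\del V$, such that $V$ deformation
retracts both to $Y$ and to the closure of $\del V\setminus Y$. Smooth families
of these are classified by a space $H(Y)$, just as smooth families of nearby
Lagrangians are classified by $\cL(M)$. The space $\cH(M)$ is the colimit of
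the $H(M\times D^N)$ under product with an interval; see \cite[\S1.1]{WJR} and
\cite[\S\S2.2, 4.1]{CP}. We write $\cH_B(M)=[B,\cH(M)]$.

Let $(M\times D^N,E)$ be an $h$-pair. Choose an embedding
$j:M\times D^N\to\Int E$ such that $j|_E$ is isotopic to $\Id_E$ through
embeddings $E\to E$. The map $\phi_1$ of Lemma~\ref{lem:sweep} is one such.
Any other is isotopic to it, because $j\simeq j\circ\phi_1\simeq\phi_1$. The
complement of the image of $j$ is an inverse of the $h$-cobordism
$(M\times D^N)\setminus\Int E$. Define
\[
\tau(E)=\bigl[\,E\times I,\ j(M\times D^N)\times\{0\}\,\bigr]\in\cH_B(M).
\]
By isotopy extension, $\tau(E)$ depends only on the isotopy class of the
subfamily $E$. Replacing $M$ by a point, an $h$-pair $(D^N,\Delta)$ has a class
$\tau(\Delta)\in\cH_B(\pt)$. Using the embedding $\Id_M\times j$, we see that
\begin{equation}\label{eq:product}
\tau(M\times\Delta)=p(\tau(\Delta)).
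\end{equation}

\begin{DD}[\cite{WW}, with the conventions of {\cite[\S2.4]{CP}}]
Let $g:L\to M$ be a family of homotopy equivalences of closed manifolds. For
$N$ large, lift $g$ to an embedding $L\to M\times\Int D^N$, and let $E$ be a
tubular neighbourhood. The \emph{parametrised Whitehead torsion} is
$w(L)=\tau(E)$.
\end{DD}

\section{Total spaces and products}

\begin{PP}\label{prop:onefibre}
Let $(X,A)$ be a pair of bundles over a closed connected manifold $C$. If the
pair $(X_c,A_c)$ is trivial for one point $c\in C$, then the pair $(X,A)$ of
total spaces is trivial.
\end{PP}

\begin{proof}
Let $\eta$ be the gradient of a Morse function on $C$. As $C$ is connected,
there is an open disc $U\subset C$ containing $c$ and all the zeros of $\eta$.
Identify the pair over $U$ with $U\times(X_c,A_c)$, and let $\zeta$ be a field
on $X_c$ as in Lemma~\ref{lem:criterion}. Then $\eta+\zeta$ is an inward lift
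of $\eta$ over $U$. Inward lifts exist in the same way over any disc in $C$. A
partition of unity gives a global inward lift which equals $\eta+\zeta$ over a
neighbourhood of the zeros of $\eta$.

Every trajectory of $\eta$ converges to a zero. So every trajectory of the lift
eventually stays over that neighbourhood, where it follows $\zeta$ and reaches
$A$. Apply Lemma~\ref{lem:criterion}.
\end{proof}

\begin{PP}\label{prop:sphere}
If $(X,A)$ is an $h$-pair and $m\geq1$, then
$(S^{2m-1}\times X,\,S^{2m-1}\times A)$ is trivial.
\end{PP}

\begin{proof}
On $(\R/\Z)\times X$ take the inward field $\del_t+\xi_t$, with $\xi_t$ as in
Lemma~\ref{lem:sweep}. Every trajectory passes through $t=0$, and lies in
$(\R/\Z)\times A$ one period later. This proves the case $m=1$. In general, the
Hopf map makes our pair into a pair of bundles over $\mathbb{CP}^{m-1}$ with
fibre $(S^1\times X,S^1\times A)$, so Proposition~\ref{prop:onefibre} applies.
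\end{proof}

\section{Nearby Lagrangians and stable fibrations}

We deduce Theorem~\ref{thm:main} from the following statement, which is proved
in Section~\ref{sec:gf}.

\begin{TT}\label{thm:fibre}
Let $L$ be a family of nearby Lagrangians in $T^*M$. There is a linear disc
bundle $X\to L$ which also admits a fibre bundle projection $\pi:X\to M$,
restricting to $g$ on the zero section.
\end{TT}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:fibre}]
We may treat the components of $B$ separately. A connected finite complex is
homotopy equivalent to a compact manifold with boundary, which is a retract of
its double. So we may assume that $B$ is a closed connected manifold, and that
$\varphi$ classifies a smooth family $L$.

For $N$ large, lift $\pi$ to an embedding of $X$ as a subbundle of
$M\times\R^N$. Thicken it, fibrewise over $M$, to its normal disc bundle $E$.
Then $E$ is a codimension zero subbundle of $M\times\R^N$. It is also a linear
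disc bundle over $L$, and hence a tubular neighbourhood of an embedding lifting
$g$.

Since $g$ is a homotopy equivalence, the fibres $E_x$ of $E\to M$ are
contractible. So $\Int E$ has a section over $M\times B$. After translating
this section to the origin and rescaling, we have
\[
M\times D^N_\eps\subset\Int E,\qquad E\subset M\times\Int D^N
\]
for some small radius $\eps>0$, and $w(L)=\tau(E)$.

Fix $x\in M$. By Lemma~\ref{lem:hpair}, $(E_x,D^N_\eps)$ is an $h$-pair. Let
$\phi_t$ be the flow given by Lemma~\ref{lem:sweep}, and put
\[
\Delta=\phi_1(E_x)\subset D^N_\eps .
\]
The pairs $(E_x,\phi_t(E_x))$ with $0<t\leq1$ are all isomorphic, by isotopy
extension, and they are trivial for small $t$. So $(E_x,\Delta)$ is trivial.

Now $(E,M\times\Delta)$ is a pair of bundles over $M$ which is trivial at $x$.
By Proposition~\ref{prop:onefibre} it is trivial, so $E$ is isotopic to
$M\times\Delta$. As $\Delta\cong E_x$, Lemma~\ref{lem:hpair} shows that
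$(D^N,\Delta)$ is an $h$-pair. By \eqref{eq:product},
\[
w(L)=\tau(E)=\tau(M\times\Delta)=p(\tau(\Delta)),
\]
and we take $\delta=\tau(\Delta)$.
\end{proof}

\section{Generating functions and the fibration over $M$}\label{sec:gf}

\subsection{The difference function}

Besides the fact that $g$ is a homotopy equivalence, our only symplectic input
is the following existence theorem.

\begin{TT}[\cite{ACGK,AACK}]\label{thm:gf}
Let $Y$ be a closed connected manifold and $\Lambda\subset T^*Y$ a nearby
Lagrangian. There are a finite ordered open cover $(U_i)$ of $Y$ and smooth
functions $f_i:U_i\times\R^{n_i}\to\R$ with the following properties.
\begin{enumerate}
\item $\del_vf_i$ vanishes transversely, and $(y,v)\mapsto(y,\del_yf_i)$ is a
diffeomorphism from its zero set to $\Lambda\cap T^*U_i$.
\item For $i<j$ we have $f_j=f_i\oplus q_{ij}$ over $U_i\cap U_j$, where
$q_{ij}$ is a smooth field of non-degenerate quadratic forms on
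$\R^{n_j-n_i}$. In particular $q_{ij}\oplus q_{jk}=q_{ik}$.
\item Each $f_i$ is almost quadratic: $f_i=a_i+r_i$, where $a_i$ is homogeneous
of degree $2$ in $v$, the gradient $\nabla_va_i$ is continuous and nonzero for
$v\neq0$, and $\nabla_vr_i$ is bounded, locally uniformly over $U_i$.
\end{enumerate}
\end{TT}

This is \cite[Theorem D]{ACGK}, in the almost quadratic form of
\cite[\S3]{AACK}. The statement there allows a Legendrian isotopy of $\Lambda$,
which is removed by homotopy lifting as in \cite[Remark 3.35]{AACK}. It is the
same input as in \cite[\S5.1]{CP}, except that we do not need the $f_i$ to be
of tube type.

Call a function $F$ on a vector bundle \emph{tame} if over each compact subset
of the base there is a constant $\kappa>0$ with
\begin{equation}\label{eq:tame}
|v|\leq\kappa\,(1+|\nabla_vF|),\qquad
|\langle v,\nabla_vF\rangle-2F|\leq\kappa\,(1+|v|).
\end{equation}
By homogeneity and Euler's identity, the $f_i$ are tame, as are non-degenerate
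quadratic forms. Tameness is preserved by changes of sign, direct sums and
linear changes of fibre coordinates.

\begin{PP}\label{prop:K}
Let $L$ be a family of nearby Lagrangians. There is a tame function
$K:B\times M\times\R^l\to\R$ such that:
\begin{enumerate}
\item each $K_b$ is Morse--Bott, and the critical loci form a copy of the
family $L$, lying in $\{K=0\}$ and projecting to $M$ by $g$;
\item the negative bundle of the Hessian is trivial over the total space of
$L$, of even rank $k\geq6$.
\end{enumerate}
\end{PP}

\begin{proof}
Let $\bL$ be the total space of the family, and let $\lambda_M$, $\lambda_B$ be
the Liouville forms. The primitives of $\lambda_M|_{L_b}$ of mean zero, for a
fixed metric on $T^*M$, form a smooth function $z$ on $\bL$. The form
$dz-\lambda_M$ vanishes on the fibres of $\bL\to B$, so it is the pullback of
$\lambda_B$ under a unique lift $\bL\to T^*B$. This embeds $\bL$ as a nearby
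Lagrangian in $T^*(M\times B)$. Apply Theorem~\ref{thm:gf} with $Y=M\times B$.

Let $n=\max n_i$. Over $U_i$, write vectors $u,u'\in\R^n$ as $(u_1,u_2)$ and
$(u_1',u_2')$ in $\R^{n_i}\times\R^{n-n_i}$, and set
\[
K_i(y,u,u')=f_i(y,u_1+u_1')-f_i(y,u_1-u_1')+4\langle u_2,u_2'\rangle .
\]
If $S_{ij}$ is the symmetric matrix of $q_{ij}$, then
$q_{ij}(a+a')-q_{ij}(a-a')=4\langle S_{ij}a,a'\rangle$. Hence
\[
K_j(y,u,u')=K_i(y,G_{ij}u,u'),\qquad
G_{ij}=\Id_{n_i}\oplus S_{ij}\oplus\Id_{n-n_j}.
\]
Since $G_{ij}G_{jk}=G_{ik}$, the $K_i$ glue to a tame function $K$ on a vector
bundle over $M\times B$.

Locally, $K_b$ is the direct sum of $f_i(x,b,v)-f_i(x,b,v')$ and a
non-degenerate quadratic form. A critical point therefore consists of two zeros
$(x,b,v)$ and $(x,b,v')$ of $\del_vf_i$ with the same value of $\del_xf_i$.
These are two points of $L_b$ with the same image in $T^*M$, so $v=v'$.
Linearising, a null vector of the Hessian consists of two tangent vectors to
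$L_b$ at one point with the same image in $T(T^*M)$, and these too must agree.
This proves (1).

The map $\bL\to M\times B$ is a homotopy equivalence. So there is a vector
bundle $F^-$ over $M\times B$ whose pullback, added to the negative bundle, is
trivial of even rank $k\geq6$. Choose a second bundle $F^+$ whose sum with
$F^-$ and the domain of $K$ is trivial. Replacing $K$ by $K-|v^-|^2+|v^+|^2$,
with $v^\pm\in F^\pm$, finishes the proof.
\end{proof}

\subsection{A Morse--Bott handle}

Let $\kappa$ be a constant for $K$ in \eqref{eq:tame}. Fix $R\geq1$ with
$R>\kappa(1+6\kappa)$, put $c=2\kappa R$, and define the following subsets of
$M\times\R^l$, depending on $b$:
\[
Z=\{|v|\leq R,\ |K|\leq c\},\qquad P=Z\cap\{K=-c\}.
\]

\begin{LL}\label{lem:Z}
$Z$ is a bundle over $M$ with star-shaped fibres, and $P$ is a subbundle of its
boundary. The critical locus $L$ lies in $\Int Z$, and the restriction of $K$
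to the face $Z\cap\{|v|=R\}$ has no critical points.
\end{LL}

\begin{proof}
At $v=0$ we have $|K|\leq\kappa/2<c$. Where $K=\pm c$ and $|v|\leq R$, we have
$\pm\langle v,\nabla_vK\rangle\geq2c-2\kappa R>0$. So the fibres of $Z$ are
star-shaped, and the faces $K=\pm c$ are fibrewise regular.

Where $|v|=R$ and $|K|\leq c$, the radial component of $\nabla_vK$ has length
at most $(2c+2\kappa R)/R=6\kappa$, whereas
$|\nabla_vK|\geq R/\kappa-1>6\kappa$. So $K$ is fibrewise a submersion on this
face. All faces thus meet transversely in each fibre, and Ehresmann's theorem
applies. Finally, $K=0$ and $|v|\leq\kappa<R$ on $L$.
\end{proof}

Take a gradient-like field for $K$, smooth in $b$, tangent to the face $|v|=R$
and standard in Morse--Bott coordinates around $L$. Its flow gives the usual
handle decomposition
\begin{equation}\label{eq:handle}
Z\cong(P\times I)\cup(D^k\times E^+)
\end{equation}
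of families, relative to $P=P\times\{0\}$. Here $E^+\to L$ is the positive disc
bundle, and the handle is attached along an embedding
$S^{k-1}\times E^+\to\Int P\times\{1\}$. The descending manifold of $L$ is an
embedding
\[
\theta:D^k\times L\to Z,
\]
where $\theta(0,\cdot)$ is the inclusion and $\theta|_{S^{k-1}\times L}$ is the
attaching map restricted to the zero section.

\begin{LL}\label{lem:rho}
There is a smooth map $\rho:P\to S^{k-1}$ with $\rho(\theta(s,z))=s$ for all
$(s,z)\in S^{k-1}\times L$.
\end{LL}

\begin{proof}
The map $\theta:D^k\times L\to Z$ is a homotopy equivalence, since $g$ and
$Z\to M$ are. By \eqref{eq:handle}, $Z$ is built from $P$ by attaching cells of
dimension at least $k\geq6$, so $P\to Z$ is an isomorphism on $\pi_0$ and
$\pi_1$. Hence so is $\theta:S^{k-1}\times L\to P$. With $\Z[\pi_1Z]$
coefficients, excision gives
\[
H_*(P,S^{k-1}\times L)=H_*(Z,D^k\times L)=0 .
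\]
So $S^{k-1}\times L\to P$ is a homotopy equivalence, on each fibre over $B$ and
therefore on total spaces. The total space of $P$ thus retracts to
$S^{k-1}\times\bL$. Compose a retraction with the projection to $S^{k-1}$, and
smooth the result relative to $S^{k-1}\times\bL$.
\end{proof}

\subsection{Constructing the fibration}

\begin{proof}[Proof of Theorem~\ref{thm:fibre}]
Let $Q=S^{k-1}\times M\times D^l_{R+1}$. The graph of $\rho$ embeds $P$ in
$\Int Q$, as a subbundle over $M$. Each fibre of $P$ is a hypersurface in
$\R^l$, cooriented by $\nabla_vK$. So the normal bundle of the graph is
$\rho^*TS^{k-1}\oplus\R$, which is trivial of rank $k$. We obtain a codimension
zero embedding $P\times D^k\to\Int Q$ of bundles over $M$. Identify $Q$ with
$Q\times\{1\}$ and set
\[
X=(Q\times I)\cup_{P\times D^k}(Z\times D^k).
\]
The pieces and the gluing are fibred over $M$. So $X$ is a bundle over $M$, and
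its projection $\pi$ restricts to $g$ on $L\subset Z\times\{0\}$.

We now forget $\pi$ and substitute \eqref{eq:handle}. The piece
$P\times I\times D^k$ is a collar and can be absorbed into $Q\times I$. This
leaves
\[
X\cong(Q\times I)\cup_T(D^k\times E^+\times D^k),\qquad
T=S^{k-1}\times E^+\times D^k\subset Q .
\]
By Lemma~\ref{lem:rho}, $T$ is a tubular neighbourhood of the embedding
$(s,z)\mapsto(s,\theta(s,z))$ of $S^{k-1}\times L$ in $Q$. The maps
\[
(s,z)\longmapsto(s,\theta(ts,z)),\qquad 0\leq t\leq1,
\]
form an isotopy from this embedding to the product of $S^{k-1}$ with the
inclusion $L\subset M\times D^l_{R+1}$. Let $E_0$ be a tubular neighbourhood of
that inclusion. By isotopy extension and uniqueness of tubular neighbourhoods,
\[
(Q,T)\cong\bigl(S^{k-1}\times M\times D^l_{R+1},\ S^{k-1}\times E_0\bigr).
\]
Since $l\geq k\geq6$, Lemma~\ref{lem:hpair} shows that
$(M\times D^l_{R+1},E_0)$ is an $h$-pair. Since $k$ is even,
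Proposition~\ref{prop:sphere} then shows that $(Q,T)$ is trivial.

So the attaching map $T\to Q$ is isotopic to a diffeomorphism, and $Q\times I$
is just a collar attached to the handle. Therefore
$X\cong D^k\times E^+\times D^k$, which is a linear disc bundle with zero
section $L$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\appendix
\section{The Euler characteristic}\label{app}

Here, and only here, we use that $\cH_B(M)$ is a group, whose sum places
$h$-cobordisms side by side. As before, we may take $B$ to be a closed
connected manifold.

Every $\delta\in\cH_B(\pt)$ is represented by $V=(X\times I,A\times\{0\})$ for
some $h$-pair $(X,A)$ with $A=D^N$. Indeed, represent $\delta$ by an
$h$-cobordism $V_0$ on a disc $D^{N-1}\subset\del D^N$, with $N$ large, and let
$X$ be $D^N\cup V_0$ with a collar attached. Then $V$ is the stabilisation of
$V_0$.

Put $C=M\times D^3$, so that $C\times V$ represents $p(\delta)$. For a compact
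codimension zero submanifold $C_0\subset\Int C$, let $e(C_0)\in\cH_B(M)$ be the
class of $C_0\times V$, extended trivially to an $h$-cobordism on $C\times A$.
By definition, $e$ takes the value $i(\delta)$ on a ball, and it is additive on
submanifolds lying over disjoint subdiscs of $D^3$.

\begin{LL}\label{lem:PH}
If $F=C\setminus\Int C_0$ is connected and $\chi(C_0)=\chi(M)$, then
$e(C_0)=p(\delta)$.
\end{LL}

\begin{proof}
By the Poincar\'e--Hopf theorem, $(C,C_0)$ has an inward field $\eta$ without
zeros in $F$. We first find disjoint transverse discs meeting every forward
trajectory that stays in $F$, following Wilson \cite{Wi}.

Such a trajectory accumulates on the maximal invariant subset of $F$, which is
compact and lies in $\Int F$. Cover this set by the interiors of the lower
halves of finitely many flow boxes in $\Int F$. In the upper half of each box
in turn, choose finitely many horizontal discs, at distinct heights and
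disjoint from the discs already chosen, which together meet every flow segment
of the box. This is possible because the earlier discs meet each segment in a
finite set.

Flowing the discs for a small time $\lambda$ gives disjoint boxes
$\Sigma\times[0,\lambda]$ in which $\eta=\del_t$. Choose inward fields
$\zeta_y$ on $(X,A)$, depending smoothly on $y\in C$, with
$\zeta_{(s,t)}=\lambda^{-1}\xi_{t/\lambda}$ on these boxes, where $\xi_t$ is
given by Lemma~\ref{lem:sweep}. The field $\eta+\zeta_y$ points inwards along
every face of $C\times X$ and of
\[
G=(C\times A)\cup(C_0\times X).
\]
Each of its trajectories reaches $G$, since its projection to $C$ either
reaches $C_0$ or crosses one of the boxes. After shrinking $G$ slightly,
Lemma~\ref{lem:criterion} gives a diffeomorphism $C\times X\cong G$ fixing a
slightly shrunk copy of $C\times A$. Multiplying by $I$ identifies $C\times V$
with $(G\times I,C\times A\times\{0\})$, which up to collars is the trivial
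extension of $C_0\times V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euler}]
Write $\chi=\chi(M)$. If $\chi\geq0$, apply Lemma~\ref{lem:PH} to a union of
$\chi$ balls. If $\chi<0$, let $\Gamma$ be a thickened graph of Euler
characteristic $\chi$ inside a small ball, so that $e(\Gamma)=p(\delta)$ by the
lemma. The union of two such thickened graphs and $|\chi|$ balls, placed side
by side, also has Euler characteristic $\chi$. So
$p(\delta)=2p(\delta)+|\chi|\,i(\delta)$, that is,
$p(\delta)=\chi\cdot i(\delta)$.
\end{proof}

\end{document}
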